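\documentclass[12pt,reqno]{article}
\usepackage{amsfonts, amsthm, amsmath, amssymb}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{The growth exponent for increasing subsequences of multidimensional random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Subsequences of the simple random walk on $\mathbb Z^d$, $d\ge2$, that increase in every
coordinate are considered. We prove that the longest one within $n$ steps has length
$n^{\beta_d+o(1)}$ almost surely, where $\beta_d$ lies strictly between the greedy exponent
and $1/2$; in particular, $1/3<\beta_2<1/2$. We also show that $1/\beta_d=d-2\log_2d+O(1)$.
This answers two questions of Angel, Balka and Peres.
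\end{abstract}

\section{Introduction}

Let $S_0,S_1,\dots$ be the simple random walk on $\mathbb Z^d$, $d\ge2$. For
$x,y\in\mathbb R^d$ write $x\le y$ if this inequality holds in each coordinate. A set of
times $A$ is called {\it increasing} for a path $f$ if $f_s\le f_t$ whenever $s<t$ belong to $A$.
Let $L_n$ be the largest size of a subset of $\{0,\dots,n-1\}$ that is increasing for $S$.
We are interested in the growth of $L_n$.

Let $B$ be the standard Brownian motion in $\mathbb R^d$ and let $\one=(1,\dots,1)$.
The probability that $B$, started at $-\one$, avoids the orthant $[0,\infty)^d$ up to time $t$
decays as $t^{-\alpha_d}$ for some $\alpha_d>0$; for instance, $\alpha_2=1/3$. This is the
exponent of the {\it greedy} subsequence, which always takes the first admissible point.
Angel, Balka and Peres \cite{ABP} proved that
\begin{equation}\label{known}
n^{\alpha_d+o(1)}\le\E L_n\le n^{1/2+o(1)},
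\end{equation}
where the upper bound comes from their theorem on one-dimensional walks. They named the
order of magnitude of $L_n$ as one of two central open problems, and asked
\cite[Question 5.2]{ABP} whether the greedy exponent can be improved and whether there is an
upper bound whose exponent tends to $0$ as $d\to\infty$.

The later work known to us is one-dimensional. Pemantle and Peres \cite{PP} obtained
exponents above $1/2$ for heavy-tailed steps, and numerical studies can be found in
\cite{MSH}, \cite{MF}. We are not aware of an improvement of either exponent in
\eqref{known} for any $d\ge2$. Here both are improved in every dimension, and both
questions are answered affirmatively.

\begin{theorem}[\bf Growth exponent]
For every $d\ge2$ there is a number $\beta_d$ such that
\begin{equation*}
\lim_{n\to\infty}\frac{\log\E L_n}{\log n}=\beta_d,\qquad
\lim_{n\to\infty}\frac{\log L_n}{\log n}=\beta_d\quad\mbox{almost surely}.
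\end{equation*}
It satisfies $\alpha_d<\beta_d<1/2$.
\end{theorem}

{\it Remark 1}. A finite set of real times will be called a {\it chain} if it is increasing
for $B$ and its points are at distance at least $1$ from each other. Let $\Lambda(t)$ be the
largest size of a chain in $[0,t]$. The proof shows that
\begin{equation}\label{brown}
\beta_d=\lim_{t\to\infty}\frac{\log\E\Lambda(t)}{\log t}.
\end{equation}
We do not obtain a closed formula for $\beta_d$ in any fixed dimension, and we do not remove
the factor $n^{o(1)}$.

{\it Remark 2}. By Greene's theorem \cite{Gr} there is a Young diagram $\lambda$ such that
$\lambda_1+\dots+\lambda_k$ is the largest size of a union of $k$ increasing subsets of
$\{0,\dots,n-1\}$. Every fixed row of $\lambda$ has length $n^{\beta_d+o(1)}$ in probability.
Indeed, cut the time into $m=\lfloor n^{\varepsilon}\rfloor$ blocks. Theorem 1 and Lemma 1a below
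give $\lambda_1+\dots+\lambda_m\ge m(n/m)^{\beta_d-o(1)}$, which is much larger than
$k\lambda_1$. Hence $\lambda_k\ge(n/m)^{\beta_d-o(1)}$.

In high dimensions the exponent can be located precisely.

\begin{theorem}
There is an absolute constant $C$ such that for all $d\ge2$
\begin{equation*}
\Bigl|\frac1{\beta_d}-(d-2\log_2d)\Bigr|\le C.
\end{equation*}
In particular, $d\beta_d\to1$ as $d\to\infty$.
\end{theorem}

{\it Remark 3}. For a sequence of independent uniform points of $[0,1]^d$ the corresponding
exponent is $1/(d+1)$ (see \cite{BW}). Thus the walk and independent sampling have the same
exponent to the first order in $d$, and differ in the second order.

The coarse-graining in our section 2.2 resembles the amalgamation argument of Bufetov \cite[Sections 2.2 and 3.2]{Buf}.
To study the rows of Young diagrams built from random words, he shrinks parts of the alphabet
to single letters. This can only lengthen increasing subsequences, so the rows are squeezed
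between a direct lower bound and the rows of a simpler model. We work with
partially ordered letters, shrinking regions of space and pieces of the trajectory. In our
setting this has to be supplemented by a converse inequality and repeated on all scales.

Several other ideas have earlier sources. Cutting time into blocks on many scales, and
Lemma 1a, come from \cite{ABP}. Lower bounds by recursively joining two subsequences appear in
\cite{PP}. The proof that $\beta_d<1/2$ combines the fact that a Brownian path is unlikely to
cover a segment (compare \cite{Pem}) with the fact that a short curve is almost straight
on most scales (compare \cite{BJPP}). The logarithmic term in Theorem 2 is obtained by the
double sum method of Pickands \cite{Pi}.

\section{Main lemmas}

\subsection{}

We write $|x|$ for the Euclidean norm and $\alpha$ for $\alpha_d$. The positive constants
$c,C$ may change from line to line. They may depend on $d$, except in sections 2.5 and 3.4,
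where they are absolute. The following results will be quoted.

\begin{proposition}
a) The probability that $B$, started at $-\one$, avoids $[0,\infty)^d$ during $[0,t]$ is
asymptotic to a positive multiple of $t^{-\alpha}$.

b) For each $n\ge2$ one can couple $S$ and $B$ so that
\begin{equation*}
\E\exp\Bigl(c\max_{i\le n}|S_i-B_i/\sqrt d\,|\Bigr)\le n^C.
\end{equation*}

c) Two events that are decreasing in the increments of $B$ are nonnegatively correlated.
\end{proposition}

\begin{proof}
See \cite{BS} for a) and \cite{Za} for b). Part c) is the Harris--FKG inequality for Brownian
motion, see \cite{Bar}.
\end{proof}

Since the complement of the orthant contains a half-space, we have $\alpha\le1/2$.

By a {\it pattern} we mean one of the following properties of a time interval: it contains a
chain of at least $x$ points; or it contains times $s,t$ with $t-s\ge\delta$ and $B_s\le B_t$.
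Here $x$ and $\delta$ are given numbers.

\begin{lemma}
a) If $k=\lceil2\E L_n\rceil$, then $\P(L_n\ge lk)\le2^{-l}$ for all integers $l\ge0$.
Moreover, $\P(L_n\ge\E L_n/4)\ge1/2$.

b) The probability that several given patterns occur, in a given order, on subintervals of
$[0,T]$ with disjoint interiors is at most the product of their probabilities on $[0,T]$.
\end{lemma}

\begin{proof}
For b), apply the strong Markov property at the first moment when the first pattern has
occurred, and use induction. The same argument gives
$\P(L_n\ge lk)\le\P(L_n\ge k)^l$ for all integers $k\ge1$, as observed in \cite{ABP}.
Markov's inequality now yields the first claim of a). For the second, put
$k=\lceil\E L_n/4\rceil$. If $k=1$, there is nothing to prove. Otherwise $2k<\E L_n$, whereas
$\P(L_n\ge k)<1/2$ would imply $\E L_n\le k\sum_{l\ge0}\P(L_n\ge lk)\le2k$.
\end{proof}

\subsection{}

In this section we amalgamate first in space and then in time.

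Call a set $A$ of integer times {\it $r$-increasing} for $S$ if there is a nondecreasing family
$(z_t)_{t\in A}$ in $\mathbb Z^d$ with $\|S_t-z_t\|_\infty\le r$. For example, this holds if $A$
becomes increasing when the cubes of a grid of mesh $r$ are shrunk to single letters.
Let $L_n^r\ge L_n$ be the largest size of an $r$-increasing subset of $\{0,\dots,n-1\}$.

\begin{lemma}
If $r=\lceil(\log n)^3\rceil$ and $n$ is large, then $\E L_n^r\le(\log n)^C\,\E L_{3n}$.
\end{lemma}

\begin{proof}
Put $M=4r^2$ and fix $a\in\{0,\dots,M-1\}$. Cut the walk after time $a$ into blocks of $M$
steps, and call a block a {\it loop} if its total increment is zero. The probability of a loop
tends to $0$ as $n\to\infty$. Let $Y_0,Y_1,\dots$ be the sequence $S_a,S_{a+M},\dots$ with
immediate repetitions erased. Let $R_a$ be the largest size of a set of indices $i\le n/M$
that is $r$-increasing for $Y$. With probability $1-o(1/n)$, no run of $\log n$ consecutive
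loops starts before time $n$, for any $a$. Therefore
\begin{equation}\label{loops}
\E L_n^r\le1+(1+\log n)\sum_a\E R_a.
\end{equation}

Condition on $Y$ and choose an optimal set of indices together with its points $z_i$.
The runs of loops made at $Y_0,Y_1,\dots$, translated to the origin, are independent,
identically distributed and independent of $Y$. Put $v=z_i-Y_i$, and take
$j\in\{r^2,r^2+1\}$ of the same parity as $\|v\|_1$. The probability that the run at $Y_i$
is nonempty and that its first loop visits $z_i$ is at least
\begin{equation*}
\P(S_j=v)\,\P(S_{M-j}=-v)\ge cr^{-2d},
\end{equation*}
by the local limit theorem. The times of these visits form an increasing set for $S$.
With probability at least $1-e^{-cn/M}$, more than $n/M+1$ of the first
$\lfloor2n/M\rfloor$ blocks are not loops, and then all the visits precede time $3n$. Hence
$\E L_{3n}\ge cr^{-2d}\E R_a-1$. Together with \eqref{loops} and $L_{3n}\ge1$, this proves
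the lemma.
\end{proof}

\begin{lemma}
For each integer $n\ge2$ there is $m_0(n)$ such that
\begin{equation*}
\E L_{nm}\le C\log n\cdot\E\Lambda(n)\cdot\E L_m\qquad\mbox{for all }m\ge m_0(n).
\end{equation*}
\end{lemma}

\begin{proof}
Let $V_m\le n$ be the largest number of blocks $[im,(i+1)m)$, $0\le i<n$, that are met by one
increasing set. By Donsker's theorem we may couple the walks so that
$\sqrt{d/m}\,S_{\lfloor ms\rfloor}\to B_s$ uniformly on $[0,n]$, almost surely.
Take an optimal set for each $m$ and keep one time in each block that it meets. Along a
subsequence realizing $\limsup V_m$, we may assume that the indices $i$ of these blocks do not
depend on $m$ and that the rescaled times converge to points $t_i\in[i,i+1]$. The limit points
form an increasing set for $B$, and taking every second one gives a chain. Thus
$\limsup V_m\le2\Lambda(n)$, and so $\E V_m\le3\E\Lambda(n)$ for large $m$.

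Let $L^{(i)}$ be the largest size of an increasing subset of the $i$-th block. Put
$k=\lceil2\E L_m\rceil$ and $x=k\lceil\log_2n\rceil$. Then
\begin{equation*}
L_{nm}\le xV_m+\sum_{i<n}(L^{(i)}-x)_+,
\end{equation*}
and by Lemma 1a the last sum has expectation at most $2k$.
\end{proof}

\subsection{}

Define the greedy times by $\tau_0=0$ and
\begin{equation*}
\tau_{i+1}=\inf\{s\ge\tau_i+1:\ B_s\ge B_{\tau_i}\}.
\end{equation*}
They form a chain. The pieces of the path between them, called {\it steps}, are independent
and identically distributed. We have
\begin{equation}\label{tail}
ct^{-\alpha}\le\P(\tau_1>t)\le Ct^{-\alpha},\qquad t\ge1.
\end{equation}
For the lower bound, use Proposition 1a on the event $B_1\le-\one$. For the upper bound,
put $y=\max(1,|B_1|)$. Since $B_1\ge-y\one$, scaling bounds the conditional probability of
$\tau_1>t$ by $Cy^{2\alpha}t^{-\alpha}$. It follows from \eqref{tail} that
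\begin{equation}\label{time}
\E(\tau_1\wedge t)\le Ct^{1-\alpha},\qquad
\P(\tau_K>t)\le\frac Kt\,\E(\tau_1\wedge t)\le CKt^{-\alpha}.
\end{equation}

The next lemma says that $K$ greedy steps can sometimes be replaced by $2K$ other ones.

\begin{lemma}
There are $p>0$ and an integer $K_*$ with the following property. For each $K\ge K_*$ there is
a finite stopping time $\sigma$ such that
\begin{equation}\label{test}
\P\bigl(\sigma'\le\tau_K,\ \ B_0\le B_\sigma,\ \ B_{\sigma'}\le B_{\tau_K}\bigr)\ge p,
\end{equation}
where $\sigma'$ is the end of $2K$ greedy steps started afresh at time $\sigma$.
\end{lemma}

\begin{proof}
Put $t=K^{1/\alpha}$. By \eqref{time}, the variables $t^{-1/2}\max_{s\le\tau_{2K}}|B_s|$ are
tight in $K$. Choose $R\ge4$ so that they are at most $R/4$ with probability at least $1/2$.
We will also use the following standard fact. Given a path made of one or two segments of
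length $O(\sqrt t)$, each traversed in time $t$, a Brownian motion with the same starting point
stays within $\sqrt t/2$ of it with probability bounded from below.

{\it Step 1}.
By Proposition 1c and \eqref{tail}, $\P(\tau_1>t,\ B_t\le-\sqrt t\,\one)\ge c/K$. Also
\begin{equation*}
\E\bigl(|B_t|^2;\ \tau_1>t\bigr)\le\E|B_{\tau_1\wedge t}|^2=d\,\E(\tau_1\wedge t)\le Ct/K.
\end{equation*}
Call a step {\it deep} if it lasts longer than $t$ and its displacement $x$ after time $t$
satisfies $x\le-\sqrt t\,\one$ and $|x|\le C_1\sqrt t$. By Chebyshev's inequality we can fix
$C_1$ so that a step is deep with probability at least $c/K$.

{\it Step 2}.
Fix a coordinate $j$, and choose another coordinate $j'$; here we use $d\ge2$. Place the origin
at the start of a deep step. After its first $t$ units of time, let $B$ follow a segment to
the point whose $j'$-th coordinate is $-\sqrt t$ and whose other coordinates are
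$(R+1)\sqrt t$. Then let it follow a segment that raises the $j'$-th coordinate to $\sqrt t$.
The step ends on the second segment. Thus, with probability at least $c/K$, a step increases
the $j$-th coordinate by at least $R\sqrt t$.

Reserve $\lfloor K/(2d)\rfloor$ steps for each $j$. Since no step decreases a coordinate,
the event $B_{\tau_{\lfloor K/2\rfloor}}\ge R\sqrt t\,\one$ has probability bounded from
below for large $K$.

{\it Step 3}.
Let $i$ be the least index $i\ge\lfloor K/2\rfloor$ such that the step starting at $\tau_i$
is deep. The event $i<K$ has probability bounded from below and is independent of the event
in Step 2. On this event $B_{\tau_i}\le B_{\tau_K}$. By tightness we can therefore fix $R'$
so that the event
\begin{equation*}
i<K,\qquad R\sqrt t\,\one\le B_{\tau_i}\le R'\sqrt t\,\one
\end{equation*}
has probability bounded from below. It is determined at the stopping time $\tau_i+t$.
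On it, the segment from $B_{\tau_i+t}$ to $\frac R2\sqrt t\,\one$ has length $O(\sqrt t)$ and
lies in the convex set $\{x:\ x\le B_{\tau_i}-\sqrt t\,\one\}$. Let $B$ follow this segment,
and put $\sigma=\tau_i+2t$. Then $\sigma<\tau_{i+1}$.

Finally, with conditional probability at least $1/2$ the path stays within $R\sqrt t/4$ of
$B_\sigma$ during $[\sigma,\sigma']$. In that case it stays in the open cube $(0,R\sqrt t)^d$.
Hence $\sigma'<\tau_{i+1}\le\tau_K$ and $0\le B_\sigma\le B_{\sigma'}\le B_{\tau_K}$.
\end{proof}

\subsection{}

In this section $d=2$. Let $Q$ be a large integer and put
\begin{equation*}
\omega=Q^{-9/10},\qquad\rho=Q^{-3/5},\qquad m=\lfloor\rho/(10\omega)\rfloor,\qquad
\eta=\omega^2/Q^2.
\end{equation*}
Divide $[0,1)$ into $Q^2$ equal half-open intervals, called its {\it children}. We say that
the path of $B$ on $[0,1]$ is {\it good} if

\begin{itemize}
\item[(a)] the image of each child has diameter at most $\omega$;
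\item[(b)] no closed disc of radius $\rho$ is visited during more than $Q/2$ children;
\item[(c)] there are no points $x_0,\dots,x_m$, placed consecutively on a line with spacing
$10\omega$, and times $0\le t_0\le\dots\le t_m\le1$ such that $|B_{t_i}-x_i|\le2\omega$ for all $i$.
\end{itemize}
By (a), a good path has diameter at most $Q^2$.

\begin{lemma}
For large $Q$ the path is good with probability at least $1-\exp(-Q^{1/10})$.
\end{lemma}

\begin{proof}
Condition (a) fails with probability at most $CQ^2\exp(-cQ^{1/5})$.

Suppose that (a) holds and (b) fails. Then more than $Q/2$ of the points $B_{i/Q^2}$ lie in
one disc of radius $3\rho$ centred in $\rho\mathbb Z^2$, and there are at most $Q^C$ relevant
discs. For a fixed disc and any starting point, the expected number of such points is at most
\begin{equation*}
1+\sum_{1\le i<Q^2}C\rho^2Q^2/i\le CQ^{4/5}\log Q.
\end{equation*}
By Markov's inequality and repeated use of the Markov property, this number exceeds $Q/2$
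with probability at most $C\exp(-cQ^{1/5}/\log Q)$.

Suppose that (a) holds and (c) fails. Round $x_0$ and $x_m$ to $\omega\mathbb Z^2$ and
interpolate linearly. We obtain one of at most $Q^C$ sequences of discs of radius $3\omega$,
with consecutive centres at least $9\omega$ apart, which $B$ visits in order. From any point
of one disc, $B$ reaches distance $1$ from the next centre before entering the next disc with
probability at least $\log2/\log(1/(3\omega))$. After that it avoids this disc for a unit of
time with probability bounded from below. Thus each sequence of discs is visited with
probability at most $(1-c/\log Q)^m\le\exp(-cQ^{3/10}/\log Q)$.
\end{proof}

For $v\in[0,\infty)^2$ put $\varphi(v)=2\|v\|_1-|v|$, so that $|v|\le\varphi(v)\le4|v|$.
If $A$ is a finite increasing set and $I$ is an interval meeting $A$, put
\begin{equation*}
\Delta_I=B_{\max(A\cap I)}-B_{\min(A\cap I)}.
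\end{equation*}

\begin{lemma}
Let $A\subset[0,1)$ be a nonempty finite increasing set, and let $\Delta=\Delta_{[0,1)}$. Then
\begin{equation}\label{loss}
\varphi(\Delta)-\sum_I\varphi(\Delta_I)\ge0,
\end{equation}
where $I$ runs over the children meeting $A$. If the path is good and there are more than
$Q/2$ such children, then the left-hand side is at least $\eta$.
\end{lemma}

\begin{proof}
List, in order of time, the positions of $B$ at the first and last points of $A$ in each
child. They are the vertices of a polygonal line whose edges are the vectors $\Delta_I$ and
the {\it gaps} between them. The norm $\|\cdot\|_1$ is additive on the quadrant, so the
left-hand side of \eqref{loss} equals
\begin{equation*}
\sum_{\text{gaps }g}\varphi(g)+\Bigl(\sum_{\text{all edges }e}|e|-|\Delta|\Bigr).
\end{equation*}
Both terms are nonnegative.

Under the additional assumptions, suppose that their sum is less than $\eta$. Then every gap
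is shorter than $\eta\le\omega$, so by (a) all edges have length at most $\omega$. Every vertex
lies in the ellipse with foci at the two ends and major axis $|\Delta|+\eta$. Its distance
from the line through the ends is therefore at most
$\frac12\sqrt{\eta(2|\Delta|+\eta)}\le\omega$.

All of $B(A)$ lies within $|\Delta|$ of the first vertex, so (b) gives $|\Delta|>\rho$.
Let $x_i$, $0\le i\le m$, be the point of the chord at distance $10\omega i$ from the first
vertex. The first vertex whose projection reaches or passes $x_i$ is within $2\omega$ of
$x_i$. This contradicts (c).
\end{proof}

\subsection{}

The last lemma concerns the probability that two distant pieces of the path, regarded as
letters, are comparable. Its constants do not depend on $d$.

\begin{lemma}
Let $I=[s-l,s]$ and $I'=[t,t+l]$, where $t-s\ge d^2l/4$. Let the events $E$ and $E'$ be
determined by the increments of $B$ inside $I$ and $I'$ respectively.

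a) The probability that $E$ and $E'$ hold and $B_u\le B_v$ for some $u\in I$, $v\in I'$ is at
most $C2^{-d}\bigl(\P(E)\P(E')\bigr)^{1-1/d}$.

b) If $\P(E),\P(E')\ge1/2$, then the probability that $E$ and $E'$ hold and $B_u\le B_v$ for
all $u\in I$, $v\in I'$ is at least $c2^{-d}$.
\end{lemma}

\begin{proof}
Let $\xi_i\sqrt l$ and $\xi_i'\sqrt l$ be the oscillations of the $i$-th coordinate on $I$
and $I'$, and put $x_i=2(\xi_i+\xi_i')/d$. Condition on the increments inside $I$ and $I'$;
they are independent of $B_t-B_s$. Let $\Phi$ be the standard normal distribution function.
The comparison in a) has conditional probability at most $\prod_i\Phi(x_i)$, and the
comparison in b) has conditional probability at least $\prod_i\Phi(-x_i)$. For $x\ge0$,
\begin{equation*}
\Phi(x)\le\tfrac12e^x,\qquad\Phi(-x)\ge\tfrac12e^{-x-x^2}.
\end{equation*}
The $L^d$-norm of $\exp(\frac2d\sum_i\xi_i)$ equals $\E e^{2\xi_1}$, an absolute constant.
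H\"older's inequality, applied on $I$ and on $I'$, gives a). Part b) follows from Jensen's
inequality, because $\P(E\cap E')\ge1/4$ and
\begin{equation*}
\E\Bigl(\sum_i(x_i+x_i^2)\Bigm|E\cap E'\Bigr)\le4\sum_i\E(x_i+x_i^2)\le C.\qedhere
\end{equation*}
\end{proof}

\section{Proofs of theorems}

\subsection{The proof of Theorem 1: existence of the exponent}

Put $\beta_d=\liminf_{n\to\infty}\log\E\Lambda(n)/\log n$. Fix $n$ and iterate Lemma 3.
Since $L_N$ is monotone in $N$, we get
\begin{equation*}
\limsup_{N\to\infty}\frac{\log\E L_N}{\log N}\le\frac{\log(C\log n\cdot\E\Lambda(n))}{\log n}.
\end{equation*}
Letting $n\to\infty$ along a suitable sequence shows that the left-hand side is at most $\beta_d$.

For the converse take $r=\lceil(\log n)^3\rceil$. By Proposition 1b and the Gaussian bound
for the oscillation of $B$ on unit intervals, with probability $1-o(1/n)$ we have
\begin{equation*}
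\bigl\|S_{\lfloor t\rfloor}-\lfloor B_t/\sqrt d\rfloor\bigr\|_\infty\le r
\qquad\mbox{for all }t\le n,
\end{equation*}
where integer parts are taken coordinatewise. On this event the map $t\mapsto\lfloor t\rfloor$
sends a chain to an $r$-increasing set of the same size. By Lemma 2,
\begin{equation*}
\E\Lambda(n-1)\le1+(\log n)^C\,\E L_{3n}.
\end{equation*}
The two bounds together prove that $\log\E L_n/\log n\to\beta_d$, and also \eqref{brown}.

Now let $n=2^j$. By Markov's inequality, $\P(L_n>j^2\E L_n)\le j^{-2}$. Lemma 1a, applied to
$j$ disjoint blocks, gives $\P(L_n<\E L_{\lfloor n/j\rfloor}/4)\le2^{-j}$. Almost sure
convergence follows from the Borel--Cantelli lemma and the monotonicity of $L_n$.

\subsection{The proof of Theorem 1: the inequality $\beta_d>\alpha_d$}

Take $p$ and $K_*$ from Lemma 4. Fix an integer $Q\ge2$ with $2^{2/Q}\le e^{p/16}$, and then
an integer $n_0$ with $\sum_{n\ge n_0}2e^{-pn/16}\le1/4$. For a large $J$ put $K_j=K_*Q^{J-j}$.

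A {\it piece of size $K$} consists of $K$ greedy steps started at some time. We call it
{\it successful} if the event in \eqref{test} holds for the path shifted to its start.
Whether a piece is successful is known at its end.

At stage $0$ we have $n_0$ consecutive pieces of size $K_0$, the first starting at time $0$.
Suppose that at stage $j<J$ we have $n_j$ pieces of size $K_j$. Replace each successful piece
by the piece of size $2K_j$ provided by Lemma 4, and then cut all pieces into pieces of size
$K_{j+1}$. If $u_j$ pieces were successful, then
\begin{equation*}
n_{j+1}=Q(n_j+u_j).
\end{equation*}
By \eqref{test}, at every stage the end of a piece does not exceed the start of the next one,
either in time or in space. Hence the starting times at stage $J$ form a chain of $n_J$ points
in $[0,\tau_{n_0K_0}]$.

The pieces are selected by looking into the future, so we estimate $u_j$ by a union bound.
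A {\it history} is the binary string of outcomes at the stages before $j$. A fixed history
determines $j$ and $n=n_j$. If we make the replacements that it prescribes, regardless of the
true outcomes, it also determines stopping times $s_1,\dots,s_n$, the starts of the pieces.
Put $\tilde s_1=s_1$, and let $\tilde s_{i+1}$ be the maximum of $s_{i+1}$ and the end of the
piece of size $K_j$ started at $\tilde s_i$. By the strong Markov property, the pieces started
at the times $\tilde s_i$ are successful independently, each with probability at least $p$.
If the history is the true one, then $\tilde s_i=s_i$ for all $i$. By Chernoff's bound,
\begin{equation*}
\P(\mbox{the given history occurs and }u_j<pn/2)\le e^{-pn/8}.
\end{equation*}

A history leading to $n$ pieces has length $n_0+\dots+n_{j-1}\le2n/Q$, so there are at most
$2^{2n/Q+1}\le2e^{pn/16}$ of them. Thus, with probability at least $3/4$, we have
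$u_j\ge pn_j/2$ at all stages. By \eqref{time}, $\tau_{n_0K_0}\le CQ^{J/\alpha}$ with
probability at least $3/4$, where $C$ does not depend on $J$. Therefore
\begin{equation*}
\E\Lambda(CQ^{J/\alpha})\ge\tfrac12\,Q^J(1+p/2)^J,
\end{equation*}
and \eqref{brown} gives $\beta_d\ge\alpha\bigl(1+\log(1+p/2)/\log Q\bigr)>\alpha$.

\subsection{The proof of Theorem 1: the inequality $\beta_d<1/2$}

A chain remains a chain when coordinates are discarded. By \eqref{brown} we have
$\beta_d\le\beta_2$, so assume $d=2$. We use the notation of section 2.4 with a large fixed $Q$.
Below, $C$ does not depend on $Q$ or $J$, and $C_Q$ does not depend on $J$.

Let $\mathcal D_j$ be the partition of $[0,1)$ into intervals of length $Q^{-2j}$. Call
$I\in\mathcal D_j$ good if the path on $I$ is good after Brownian rescaling. Put $w(I)=0$ for
good $I$, and $w(I)=1+Q^j\operatorname{diam}B(I)$ otherwise. The weights on one level are
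independent. By Lemma 5 and the Cauchy--Schwarz inequality,
$\E e^{w(I)}\le1+C\exp(-Q^{1/10}/2)$. So for large $Q$, any sum $W$ of at most $Q^4$ weights
from one level satisfies $\E e^W\le2$.

Let $A\subset[0,1)$ be a nonempty finite increasing set. Denote by $N_j$ the number of
intervals $I\in\mathcal D_j$ meeting $A$. With sums taken over these intervals, put
\begin{equation*}
X_j=Q^{-j}N_j,\qquad F_j=\sum\varphi(\Delta_I),\qquad b_j=\sum w(I).
\end{equation*}

1) {\it Intervals that are not good}. We claim that with probability at least $1-2Je^{-J^2}$,
\begin{equation}\label{bad}
b_j\le J^2+\log(4eQ^2)\sum_{i\le j-2}N_i\qquad\mbox{for all $A$ and all }j<J.
\end{equation}
For $j=0,1$, the total weight of the level exceeds $J^2$ with probability at most $2e^{-J^2}$.
Let $j\ge2$. The intervals of levels at most $j-2$ that meet $A$ form a subtree of the
$Q^2$-ary tree. It contains the root and has $v=\sum_{i\le j-2}N_i$ vertices, and there are at
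most $(eQ^2)^v$ such subtrees. For a fixed subtree, let $W$ be the total weight of all
grandchildren of its vertices of level $j-2$. Then $b_j\le W$ and $\E e^W\le2^v$.
The probability that \eqref{bad} fails on level $j$ is therefore at most
\begin{equation*}
\sum_{v\ge1}(eQ^2)^v\,2^v\,(4eQ^2)^{-v}e^{-J^2}=e^{-J^2}.
\end{equation*}
This proves the claim.

2) {\it The recursion}. Put $\kappa=\eta/Q$. Let $I\in\mathcal D_j$ have $k\ge1$ children
meeting $A$, and consider the contribution of these children to $F_{j+1}+\kappa X_{j+1}$.
By Lemma 6 and the bound $k\le Q^2$, it is at most
\begin{equation*}
\begin{array}{ll}
\varphi(\Delta_I)+\kappa Q^{-j}/2&\mbox{if $I$ is good and }k\le Q/2,\\[2pt]
\varphi(\Delta_I)-\eta Q^{-j}+\kappa Q^{1-j}=\varphi(\Delta_I)&\mbox{if $I$ is good and }k>Q/2,\\[2pt]
\varphi(\Delta_I)+\kappa Q^{1-j}&\mbox{if $I$ is not good}.
\end{array}
\end{equation*}
Hence $F_{j+1}+\kappa X_{j+1}\le F_j+\kappa X_j/2+\kappa Q^{1-j}b_j$. We also have
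$F_j\le4Q^2X_j+4Q^{-j}b_j$. With $\mu=\kappa/(16Q^2)$, these two inequalities give
\begin{equation}\label{rec}
F_{j+1}+\kappa X_{j+1}\le(1-\mu)F_j+\tfrac34\kappa X_j+2\kappa Q^{1-j}b_j.
\end{equation}

Put $z=1/(1-\mu)$, so that $1<z<1.1$, and let $U=\sum_{j\le J}z^jX_j$. Multiply \eqref{rec}
by $z^{j+1}$ and sum over $j<J$. The terms with $F_j$ telescope. On the event \eqref{bad},
\begin{equation*}
Q^{1-j}b_j\le Q^{1-j}J^2+C\log Q\sum_{i\le j-2}Q^{1-(j-i)}X_i,
\end{equation*}
and therefore
\begin{equation*}
\kappa(U-1)\le F_0+\kappa\Bigl(\frac{3z}4+\frac{C\log Q}Q\Bigr)U+C\kappa QJ^2.
\end{equation*}
For large $Q$ the bracket is less than $0.9$. Since $F_0\le4Q^2+4J^2$, we obtain $U\le C_QJ^2$.
In particular, $N_J\le C_QJ^2(Q/z)^J$ for all $A$.

After Brownian rescaling, the points of a chain in $[0,Q^{2J})$ lie in distinct intervals of
$\mathcal D_J$. Using the trivial bound $Q^{2J}$ when \eqref{bad} fails, we get
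\begin{equation*}
\E\Lambda(Q^{2J})\le1+C_QJ^2(Q/z)^J+2Je^{-J^2}Q^{2J}.
\end{equation*}
By \eqref{brown}, $\beta_2\le\frac12-\frac{\log z}{2\log Q}<\frac12$. Theorem 1 is proved.

\subsection{The proof of Theorem 2}

By Theorem 1 each $\beta_d$ is positive, so we may assume that $d$ is large. Write
$P(t,x)=\P(\Lambda(t)\ge x)$.

{\it Lower bound for $\beta_d$}.
Suppose that $t\ge1$ and $P(t,k)\ge1/2$. Put $I_a=[(a-1)t,at]$. For $1\le a\le d^2$ and
$2d^2<b\le3d^2$, let $E_{ab}$ be the event that $I_a$ and $I_b$ both contain chains of $k$
points and that $B_u\le B_v$ for all $u\in I_a$, $v\in I_b$. On this event there is a chain of
$2k$ points. By Lemma 7b, $\P(E_{ab})\ge c2^{-d}$.

On $E_{ab}$ the increment of $B$ over $G=[at,(b-1)t]$ is nonnegative. Take another pair
$(a',b')$ with its interval $G'$, and put $h=|a-a'|+|b-b'|$. In each coordinate the two
increments have correlation $\cos\psi=|G\cap G'|/\sqrt{|G||G'|}$, where $0\le\psi\le\pi/2$.
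Since $|G||G'|\ge|G\cap G'||G\cup G'|$, we have
\begin{equation*}
\psi^2\ge\sin^2\psi\ge1-\frac{|G\cap G'|}{|G\cup G'|}\ge\frac h{3d^2}.
\end{equation*}
Two centred jointly Gaussian variables with correlation $\cos\psi$ are both nonnegative with
probability $\frac12(1-\psi/\pi)$. Therefore
\begin{equation*}
\P(E_{ab}\cap E_{a'b'})\le2^{-d}e^{-\sqrt h/6}.
\end{equation*}
The sum of these bounds over $(a',b')$ is at most $C2^{-d}$. There are $d^4$ pairs $(a,b)$,
so the second moment inequality gives $P(3d^2t,2k)\ge cd^42^{-d}$.

Repeating the trial on $\lceil2^d/(cd^4)\rceil$ disjoint intervals, we get $P(Rt,2k)\ge1/2$
for a number $R\le C2^d/d^2$ that depends only on $d$. Since $P(1,1)=1$, induction gives
$P(R^j,2^j)\ge1/2$. By \eqref{brown},
\begin{equation*}
1/\beta_d\le\log_2R\le d-2\log_2d+C.
\end{equation*}

{\it Upper bound for $\beta_d$}.
Put $\gamma=d-2\log_2d-C_0$, where the absolute constant $C_0$ will be chosen below. For large
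$d$ we have $d/2\le\gamma\le d$ and $2^\gamma\ge d^2$. We will show that
\begin{equation}\label{ind}
P(t,k)\le t\,(k/8)^{-\gamma}\qquad\mbox{for all $t>0$ and all integers }k\ge2.
\end{equation}
Summation over $k$ then gives $\E\Lambda(t)\le Ct^{1/\gamma}$ for $t\ge1$, and so
$1/\beta_d\ge\gamma$.

We use induction on $k$. The left-hand side of \eqref{ind} vanishes for $t<1$, so the claim is
clear for $k\le8$. Let $k>8$ and put $\theta=(k/8)^\gamma$. The inductive hypothesis, applied
to $\lceil xk\rceil$, gives
\begin{equation}\label{hyp}
P(t,xk)\le tx^{-\gamma}/\theta,\qquad 1/4\le x\le3/4.
\end{equation}
For $D=1,2,4,\dots$ let $q(D)$ be the probability that $[0,3D]$ contains a chain of exactly
$k$ points whose diameter, as a set of times, belongs to $[D,2D)$. Then
$P(t,k)\le\sum_{D\le t}(2t/D)q(D)$. It is thus enough to prove that
\begin{equation}\label{goal}
\theta\sum_Dq(D)/D\le1/2.
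\end{equation}

1) Let $D\le5^{-d}\theta$. The chain contains two chains of at least $k/2$ points that have at
most an endpoint in common, one after the other. By Lemma 1b and \eqref{hyp},
$q(D)\le(3D\,2^d/\theta)^2$. These values of $D$ contribute at most $C(4/5)^d$ to \eqref{goal}.

From now on $D>5^{-d}\theta$ and $\delta=D/d^2$. Let $\varepsilon$ be the probability that
$B_s\le B_t$ for some $s,t\in[0,3D]$ with $t-s\ge\delta/4$. Cover $[0,3D]$ by $6d^4$ intervals of
length $\delta/(2d^2)$ and apply Lemma 7a with trivial events $E,E'$. This gives
$\varepsilon\le Cd^82^{-d}$. We distinguish three kinds of chains.

2) The chain contains four points at mutual distances at least $\delta/4$. By Lemma 1b such a
chain exists with probability at most $\varepsilon^3$. The contribution to \eqref{goal} is at
most $Cd^{24}(5/8)^d$.

3) There are no four such points, but some point is at distance at least $\delta$ from both
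ends of the chain. Then every point is within $\delta/4$ of this point or of one of the ends.
The chain splits into three groups separated by two gaps of length at least $\delta/2$, and
one group has at least $k/3$ points. By Lemma 1b and \eqref{hyp}, the probability is at most
$3\varepsilon^2\min(1,3^{d+1}D/\theta)$. There are $O(d)$ values of $D$ in
$(5^{-d}\theta,\theta]$, so the contribution to \eqref{goal} is at most $Cd^{17}(3/4)^d$.

4) Every point is within $\delta$ of one of the ends. Then the chain splits into two groups,
which lie in two intervals of length $2\delta$ with endpoints in $\delta\mathbb Z$. There are at
most $Cd^4$ choices of these intervals. The distance between them is at least
$D-4\delta\ge D/2$, so Lemma 7 applies. Put
\begin{equation*}
u=\frac{2\delta\,2^\gamma}\theta=\frac{2^{\gamma+1}D}{d^2\theta}\ge5^{-d}.
\end{equation*}
Let $j$ be the greatest integer in $[0,d/2]$ such that the larger group has at least
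$\frac k2(1+j/d)$ points. By \eqref{hyp}, a given interval of length $2\delta$ contains a chain
of this size with probability at most $u(1+j/d)^{-\gamma}\le ue^{-j/4}$.

If $j<\lfloor d/2\rfloor$, the smaller group has at least $\frac k2(1-(j+1)/d)\ge k/4$ points.
By \eqref{hyp}, the corresponding probability is at most $ue^{4(j+1)}$. For
$j=\lfloor d/2\rfloor$ this bound holds trivially, because $ue^{4(j+1)}\ge5^{-d}e^{2d}>1$. Put
\begin{equation*}
m_j(u)=\min(1,ue^{-j/4})\,\min(1,ue^{4(j+1)}).
\end{equation*}
Since $m_j(u)\ge e^{-Cd}$, we have $m_j(u)^{1-1/d}\le Cm_j(u)$. By Lemma 7a, a chain of the
present kind exists with probability at most $Cd^42^{-d}\sum_jm_j(u)$.

As $D$ varies, $u$ runs through a geometric progression with ratio $2$. The quantity $m_j(u)/u$
never exceeds $e^{-j/4}$, and it decays geometrically outside the interval
$[e^{-4(j+1)},e^{j/4}]$. Hence the contribution to \eqref{goal} is at most
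\begin{equation*}
Cd^22^{\gamma-d}\sum_j\sum_u\frac{m_j(u)}u\le C2^{-C_0}\sum_{j\ge0}(j+1)e^{-j/4},
\end{equation*}
where $C$ does not depend on $C_0$.

Choose $C_0$ so that the last expression is at most $1/4$. For large $d$ the contributions of
1), 2) and 3) add up to at most $1/4$. This gives \eqref{goal}, and Theorem 2 is proved.

\begin{thebibliography}{99}

\bibitem{ABP} O.~Angel, R.~Balka, Y.~Peres, {\it Increasing subsequences of random walks},
Math. Proc. Cambridge Philos. Soc. 163 (2017), 173--185; arXiv:1407.2860.

\bibitem{BS} R.~Ba\~nuelos, R.~Smits, {\it Brownian motion in cones},
Probab. Theory Related Fields 108 (1997), 299--319.

\bibitem{Bar} D.~Barbato, {\it FKG inequality for Brownian motion and stochastic differential
equations}, Electron. Commun. Probab. 10 (2005), 7--16.

\bibitem{BJPP} C.~Bishop, P.~Jones, R.~Pemantle, Y.~Peres, {\it The dimension of the Brownian
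frontier is greater than 1}, J. Funct. Anal. 143 (1997), 309--336.

\bibitem{BW} B.~Bollob\'as, P.~Winkler, {\it The longest chain among random points in Euclidean
space}, Proc. Amer. Math. Soc. 103 (1988), 347--353.

\bibitem{Buf} A.~Bufetov, {\it The central limit theorem for extremal characters of the infinite
symmetric group}, Funct. Anal. Appl. 46 (2012); arXiv:1105.1519.

\bibitem{Gr} C.~Greene, {\it Some partitions associated with a partially ordered set},
J. Combin. Theory Ser. A 20 (1976), 69--79.

\bibitem{MF} J.~R.~G.~Mendon\c{c}a, M.~V.~Freire, {\it Longest weakly increasing subsequences of
discrete random walks on the integers with heavy tailed distribution of increments},
arXiv:2603.29047.

\bibitem{MSH} J.~R.~G.~Mendon\c{c}a, H.~Schawe, A.~K.~Hartmann, {\it Asymptotic behavior of the
length of the longest increasing subsequences of random walks}, Phys. Rev. E 101 (2020), 032102.

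\bibitem{Pem} R.~Pemantle, {\it The probability that Brownian motion almost contains a line},
Ann. Inst. H. Poincar\'e Probab. Statist. 33 (1997), 147--165.

\bibitem{PP} R.~Pemantle, Y.~Peres, {\it Non-universality for longest increasing subsequence of
a random walk}, ALEA Lat. Am. J. Probab. Math. Stat. 14 (2017), 327--336.

\bibitem{Pi} J.~Pickands III, {\it Upcrossing probabilities for stationary Gaussian processes},
Trans. Amer. Math. Soc. 145 (1969), 51--73.

\bibitem{Za} A.~Yu.~Zaitsev, {\it Multidimensional version of the results of Koml\'os, Major and
Tusn\'ady for vectors with finite exponential moments}, ESAIM Probab. Stat. 2 (1998), 41--108.

\end{thebibliography}

\end{document}
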